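\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Averaged second moments of twisted $L$-series]{A short proof of the averaged second moment formula for twists of $GL(2)$ $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffstein and Lee evaluated the second moment of the twisted central values of holomorphic newforms, on average over moduli in a short interval. We give a short proof of their theorem that uses neither shifted convolution sums nor multiple Dirichlet series. The generating series of the moment is expressed through inner products, which are then estimated by the Cauchy--Schwarz inequality. We obtain a smaller error term, allow any level, and shorten the interval for simultaneous non-vanishing from $X^{1/2+\epsilon}$ to $X^{1/3+\epsilon}$. We also correct the constants in the main term.
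\end{abstract}

\maketitle

\section{Introduction}

Let
\[
f(z)=\sum_{n\ge1}A(n)n^{(k-1)/2}e(nz),\qquad g(z)=\sum_{n\ge1}B(n)n^{(k-1)/2}e(nz)
\]
be newforms, with $A(1)=B(1)=1$, of the same even weight $k=2\kappa$, level $N$ and nebentypus $\psi$. For a Dirichlet character $\chi$, let $L(s,f,\chi)$ be the continuation of $\sum A(n)\chi(n)n^{-s}$. Our subject is the second moment
\[
S_{f,g}(q)=\frac1{\varphi(q)}\sum_{\chi\bmod q}L(1/2,f,\chi)\ol{L(1/2,g,\chi)},
\]
in which imprimitive characters are included.

For a single modulus and primitive characters, asymptotic formulas with a power saving are due to Blomer and Mili\'cevi\'c \cite{BM} for factorable $q$, and to Kowalski, Michel and Sawin \cite{KMS} for prime $q$. General moduli are treated in \cite{MQW}, \cite{Pa} and \cite{BP}. These results rest on deep bounds for bilinear forms in Kloosterman sums, and they save a small power of $q$. Hoffstein and Lee \cite{HL} had earlier obtained a much larger saving for the average $\cA(S_{f,g})$, where
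\[
\cA(h)=\frac TQ\sum_{(q,N)=1}h(q)\exp\Big(-\frac{T^2\log^2(Q/q)}{4\pi}\Big).
\]
Their Theorem 1.1, in which $T$ is called $y$ and $N$ is square-free, has the error term
\begin{equation}\label{HLerror}
O(Q^{\theta-1/2+\epsilon})+O(TQ^{-1/2}),
\end{equation}
with $\theta$ an exponent toward the Ramanujan--Petersson conjecture. Its proof requires the continuation of shifted Dirichlet series in two and three variables. We show that one variable and the trivial bound for the resolvent of the Laplacian are enough.

The statement needs some notation. Put $L(s,f\otimes g)=\sum A(n)\ol{B(n)}n^{-s}$, and let a superscript $(q)$ remove the Euler factors at the primes dividing $q$. Define $r_f$, $r_f'$, and $\eta_f$ of modulus one, by
\[
L(s,f\otimes f)=\frac{r_f}{s-1}+r_f'+O(s-1),\qquad f\Big(\frac{-1}{Nz}\Big)=\eta_f(\sqrt N z)^k\,\ol{f(-\bar z)}.
\]
For primes $p\nmid N$ set
\begin{gather*}
\beta_p=1-\frac1{p^3}-\frac{(p-1)A(p)\ol{B(p)}}{p^2(p+1)},\qquad
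\alpha_p=\beta_p+\frac{|A(p)-B(p)|^2}{p(p^2-1)},\\
\delta_p=\frac{(p-1)\log p}{p\beta_p}\Big(\frac{|A(p)|^2}{(p+1)^2}-\frac1{p^2}\Big).
\end{gather*}
Finally, let $c_k=\frac{\Gamma'}{\Gamma}(\kappa)-\log2\pi$ and
\begin{equation}\label{Hdef}
H_f(q)=2\frac{d}{du}\bigg[uL^{(q)}(1+u,f\otimes f)\frac{\Gamma(\kappa+u)}{\Gamma(\kappa)}\Big(\frac{q\sqrt N}{2\pi}\prod_{p\mid q}p^{-\frac1{p-1}}\Big)^u\bigg]_{u=0}.
\end{equation}

\begin{thm}\label{main}
Let $Q\ge2$, $T\ge1$, $\epsilon>0$ and $\cR=Q^\epsilon(Q^{-6/11}+TQ^{-2/3})$. If $f=g$, then
\[
\cA(S_{f,f})=\cA(H_f)+O(\cR),
\]
and both averages are equal to
\begin{equation}\label{equal}
4\pi e^{\pi/T^2}\frac{\varphi(N)}N\,r_f\prod_{p\nmid N}\beta_p\cdot
\Big(\log (Q\sqrt N)+\frac{2\pi}{T^2}+c_k+\frac{r_f'}{r_f}+\sum_{p\nmid N}\delta_p\Big)+O(\cR).
\end{equation}
If $f\ne g$, then
\begin{equation}\label{unequal}
\cA(S_{f,g})=2\pi e^{\pi/T^2}\frac{\varphi(N)}N
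\Big(L(1,f\otimes g)\prod_{p\nmid N}\alpha_p+\eta_f\ol{\eta_g}\,\ol{L(1,f\otimes g)}\prod_{p\nmid N}\beta_p\Big)+O(\cR).
\end{equation}
The implied constants depend only on $k$, $N$ and $\epsilon$.
\end{thm}

For small $\epsilon$ we have $\cR\ll TQ^{-1/2}$. The error is therefore within \eqref{HLerror} for all $T\ge1$, even if one takes $\theta=0$ there.

The main terms have the same shape as in \cite{HL}, but \emph{the explicit constants differ from those printed there}. For $f=g$, the function $H_f$ replaces their $H_{f,f}$. The two have the same coefficient of $\log q$ and different lower order terms. For $f\neq g$ the printed constant is incorrect, as we show by an example in \S\ref{printed}. Thus Theorem \ref{main} is their theorem with corrected main terms.

The main term in \eqref{unequal} never vanishes. This gives the following result, which appears in \cite{HL} with $1/2$ in place of $1/3$.

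\begin{cor}\label{cor}
Let $\epsilon>0$, and let $X$ be large in terms of $k,N,\epsilon$. Then $L(1/2,f,\chi)$ and $L(1/2,g,\chi)$ are both non-zero for some character $\chi$ to a modulus $q$ with $|q-X|\le X^{1/3+\epsilon}$.
\end{cor}

\subsection{Additive twists and an outline of the argument}
Orthogonality turns $S_{f,g}(q)$ into second moments of additive twists of certain oldforms. An additive twist at $a/c$ is an integral of the form along any ray issuing from $a/c$. We integrate the product rule along the ray and average over its direction. This expresses the generating series of the moment through inner products of the shape
\[
\big\langle K(s,\Delta)(y^\kappa fE),\ y^\kappa g\,\cE\big\rangle,
\]
where $E$ and $\cE$ are Eisenstein series and $K$ is a bounded rational function of the Laplacian. Cauchy--Schwarz then gives the error term. The main term follows from the fact that $y^\kappa f$ and $y^\kappa g$ are eigenfunctions of $\Delta$.

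The closest earlier work is that of Petridis and Risager \cite{PR} in weight two, and of Nordentoft \cite{No} in even weight. They compute all moments of additive twists at a fixed level, by applying the resolvent to Goldfeld's Eisenstein series with modular symbols. Nordentoft also deduces averages of multiplicative twists, with arithmetic weights that do not occur in $S_{f,g}$, and our exponent $2/3$ corresponds to his. In weight two, zur Verth \cite{zV} has made the method uniform in the level in order to sieve the denominators. We take from \cite{PR,No} the Poincar\'e series formed from antiderivatives of $f$, and their recursion. Bounding a Dirichlet series by an inner product of two automorphic series is an idea of Goldfeld and Sarnak \cite{GS}, and the oldforms $f_d$ are those of \cite{HL}.

The simplification comes from Lemma \ref{unfold}, in which every term contains only one antiderivative. It removes the need for Goldfeld's series and for Poincar\'e series of higher order, and it makes the dependence on the level evident. Besides standard facts on newforms and the Laplacian, the proof of Theorem \ref{main} quotes only the bounds of Deligne and of Kim and Sarnak.

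\subsection{A roadmap}
Section \ref{review} contains the background. Section \ref{sieve} passes to additive twists, and Section \ref{core} continues and bounds their generating series. The local factors of the main term are found in Section \ref{local}. Section \ref{final} completes the proofs.

\section{A review of some properties of the Laplacian and of Eisenstein series}\label{review}

Throughout, $d$ is square-free and prime to $N$, $M=Nd$, and $\Gamma=\Gamma_0(M)$. We write $z=x+iy$ and $s=\sigma+it$. Integrals over $\bH$ and its quotients are taken against $y^{-2}dx\,dy$, so $\Gamma\bs\bH$ has volume $V_M=\frac\pi3M\prod_{p\mid M}(1+1/p)$. Implied constants never depend on $d$ unless we say so. For a small fixed $\epsilon>0$ we work in the region
\[
\Omega=\{s:\ 1/2+\epsilon\le\sigma\le k+2,\ \text{ and }\sigma\ge5/8\text{ if }|t|<1\}.
\]

\subsection{The spectrum}
For a matrix $\gamma$ with bottom row $(c_\gamma,d_\gamma)$ and an integer $\ell$, put
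\[
(u|_{2\ell}\gamma)(z)=\Big(\frac{c_\gamma\bar z+d_\gamma}{c_\gamma z+d_\gamma}\Big)^{\ell}u(\gamma z).
\]
We say that $u$ has weight $2\ell$ and character $\psi$ if $u|_{2\ell}\gamma=\psi(d_\gamma)u$ for all $\gamma\in\Gamma$. On the square integrable functions of this kind, the Laplacian
\[
\Delta=y^2(\partial_x^2+\partial_y^2)-2i\ell y\,\partial_x
\]
is self-adjoint, with domain $\{u\in L^2:\Delta u\in L^2\}$; see \cite{Ro}. By \cite[\S4]{DFI} and the Kim--Sarnak bound \cite{KS}, this $L^2$ space is the orthogonal sum of the following invariant subspaces:
\begin{enumerate}
\item[(a)] the constants, if $\ell=0$ and the character is trivial;
\item[(b)] cuspidal eigenspaces with eigenvalues $\nu(\nu-1)$, for integers $1\le\nu\le|\ell|$, which come from holomorphic forms of weight $2\nu$;
\item[(c)] a subspace on which $\Delta\le\lambda_0:=(7/64)^2-1/4$.
\end{enumerate}
We have
\begin{equation}\label{gap}
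|s(s-1)-\lambda|\gg|s|\qquad(s\in\Omega,\ \lambda\le\lambda_0).
\end{equation}
Indeed, for $|t|\ge1$ the imaginary part $t(2\sigma-1)$ is already this large. For $|t|<1$ use compactness and $5/8>1/2+7/64$. The same argument applies to $s+1,\dots,s+\kappa$.

\subsection{Cusps}
Let $\cC$ be the set of reduced fractions $a/c$ with $(c,N)=1$, including $1/0$ when $N=1$. It is the $\Gamma_0(N)$-orbit of $0$. Under $\Gamma$ it splits into the classes of $1/d_1$, of width $M/d_1$, for $d_1\mid d$. We use only cusps $\fa\in\cC\cup\{\infty\}$. The character $\psi$ is trivial on their stabilizers $\Gamma_\fa$. If $\fa$ has width $n$, we take the scaling matrix $\sigma_\fa=\tau\operatorname{diag}(n^{1/2},n^{-1/2})$, where $\tau\in SL_2(\mathbb Z)$ and $\tau\infty=\fa$. It embeds the region $0\le x<1$, $y>1$ in $\Gamma\bs\bH$.

To any cusp form $f\in S_k(\Gamma,\psi)$ we attach the bounded function
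\[
F(z)=\frac{(4\pi y)^\kappa}{\kappa!}f(z),
\]
and in the same way $G$ to $g$. It has weight $k$, and $\Delta F=\kappa(\kappa-1)F$. The maximum principle, applied on $y\ge1$ to the expansion of $f$ at $\fa$ divided by $e(z)$, gives
\begin{equation}\label{decay}
F(\sigma_\fa z)\ll\|F\|_\infty e^{-y}.
\end{equation}

\subsection{Eisenstein series}
For $0\le m\le\kappa$ and a function $h(y)$, write
\[
[h]_{\fa,m}=\sum_{\gamma\in\Gamma_\fa\bs\Gamma}h|_{-2m}\,\sigma_\fa^{-1}\gamma,\qquad E_{\fa,m}(s)=[y^s]_{\fa,m}.
\]
These have weight $-2m$ and trivial character. At most $1+10/Y$ cosets satisfy $\Im\sigma_\fa^{-1}\gamma z>Y$, by \cite[Lemma 2.10]{Iw}. Hence
\begin{equation}\label{bounded}
[y^\sigma e^{-y}]_{\fa,0}\ \text{ is bounded on $\bH$ when }\sigma>1.
\end{equation}
We abbreviate $E_m=E_{\infty,m}$, and we put
\begin{equation}\label{calE}
\cE_m(s)=\sum_{a/c\in\cC}\frac{y^s}{|cz-a|^{2s}}\Big(\frac{cz-a}{c\bar z-a}\Big)^m=\sum_{d_1\mid d}(M/d_1)^sE_{1/d_1,m}(s).
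\end{equation}
The first expression shows that $\cE_m$ does not depend on $d$. The next lemma is proved by Colin de Verdi\`ere's method \cite{CdV}, as in \cite{PR}.

\begin{lem}\label{eis}
The $L^2$-valued function $s\mapsto FE_{\fa,m}(s)$ continues holomorphically to $\Omega$, except that for $m=0$ it has a simple pole at $s=1$ with residue $F/V_M$. For $s\in\Omega$ with $|s-1|\ge1/4$ we have $\|FE_{\fa,m}(s)\|_2\ll\|F\|_\infty$.
\end{lem}

\begin{proof}
Fix a smooth $h$ with $h(y)=0$ for $y\le1$ and $h(y)=1$ for $y\ge2$. We drop the subscripts $\fa,m$. For $\sigma>1$ the function $[(1-h)y^s]$ is bounded, and $s(s-1)-\Delta$ maps it to
\[
\Theta_s=[2sh'y^{s+1}+h''y^{s+2}].
\]
So for $\sigma>k$,
\[
E_{\fa,m}(s)=[hy^s]+(s(s-1)-\Delta)^{-1}\Theta_s.
\]
The function $F[hy^s]$ is entire in $s$, and by \eqref{decay} its norm is $O(\|F\|_\infty)$ in $\Omega$. The incomplete Eisenstein series $\Theta_s$ has norm $O(|s|)$. It is orthogonal to cusp forms, so it lies in the sum of (a) and (c). The resolvent has norm $O(1/|s|)$ on (c), by \eqref{gap}, and it equals $1/(s(s-1))$ on (a). This proves the continuation and the bound. For $m=0$ the residue follows from $\langle\Theta_1,1\rangle=\int(2h'+yh'')\,dy=1$.
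\end{proof}

In particular, $\cE_0$ has residue $N/V_N$ at $s=1$.

\section{Relating mean values of $L$-series to additive twists}\label{sieve}

For any $f\in S_k(\Gamma,\psi)$, with coefficients normalized as before, the series $L(s,f,a/c)=\sum A(n)e(na/c)n^{-s}$ is entire by Hecke's integral. Its central value is
\begin{equation}\label{period}
L_f(a/c)=\kappa2^{-\kappa}\int_0^\infty F(a/c+iy)\frac{dy}y .
\end{equation}
If $(c,N)=1$, then \eqref{decay} gives $F(a/c+iy)\ll\|F\|_\infty\min(e^{-y},e^{-1/(Mc^2y)})$. Therefore
\begin{equation}\label{log}
L_f(a/c)\ll\|F\|_\infty\log(2Mc).
\end{equation}
Put
\[
U(c;f,g)=\sum_{\substack{a\bmod c\\(a,c)=1}}L_f(a/c)\ol{L_g(a/c)}.
\]
Now let $f,g$ be the newforms of Theorem \ref{main}, and let $f_d(z)=\sum A(dn)n^{(k-1)/2}e(nz)$. In this section we establish

\begin{prop}\label{reduce}
We have $f_d\in S_k(\Gamma_0(Nd),\psi)$ and $\|F_d\|_\infty\ll d^\epsilon$. For $(q,N)=1$ and $D\ge1$ we have $S_{f,g}(q)\ll q^\epsilon$ and
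\[
S_{f,g}(q)=\frac1q\sum_{\substack{cd\mid q\\ d\le D}}\mu(d)\,U(c;f_d,g_d)+O(q^\epsilon/D).
\]
\end{prop}

\begin{proof}
For $p\nmid Nd$, the Hecke relation $A(pn)=A(p)A(n)-\psi(p)A(n/p)$ gives
\begin{equation}\label{hecke}
F_{dp}(z)=A(p)F_d(z)-\psi(p)p^{-1/2}F_d(pz).
\end{equation}
Together with Deligne's bound $|A(p)|\le2$, this proves the first sentence. For $\sigma>1$, orthogonality and M\"obius inversion give
\begin{align*}
\frac1{\varphi(q)}\sum_{\chi\bmod q}L(s,f,\chi)\ol{L(\bar s,g,\chi)}
&=\sum_{d\mid q}\frac{\mu(d)}{d^{2s}}\sum_{m\equiv n\bmod q/d}\frac{A(dm)\ol{B(dn)}}{(mn)^s}\\
&=\frac1q\sum_{d\mid q}\frac{\mu(d)}{d^{2s-1}}\sum_{a\bmod q/d}L\Big(s,f_d,\frac{ad}q\Big)\ol{L\Big(\bar s,g_d,\frac{ad}q\Big)}.
\end{align*}
Continue to $s=1/2$ and reduce the fractions. This gives the stated formula with no restriction on $d$ and no error term. The remaining claims follow because $U(c;f_d,g_d)\ll cq^\epsilon\le q^{1+\epsilon}/d$, by \eqref{log}.
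\end{proof}

\section{Additive twists and the resolvent}\label{core}

In this section $f$ and $g$ are arbitrary forms in $S_k(\Gamma,\psi)$. By \eqref{log}, the series
\[
Z(s)=Z(s;f,g)=\sum_{(c,N)=1}\frac{U(c;f,g)}{c^{2s}}
\]
converges absolutely for $\sigma>1$. We also need the two Rankin--Selberg integrals
\begin{equation}\label{RS}
\Lambda(s)=\frac1{\xi(s)}\int_{\Gamma\bs\bH}F\ol GE_0(s),\qquad
\Lambda^*(s)=\frac{V_N}{NV_M\,\xi(s)}\int_{\Gamma\bs\bH}F\ol G\,\cE_0(s),
\end{equation}
where $\xi(s)=(4\pi)^{1-s}\Gamma(s+k-1)/\kappa!^2$. Unfolding shows that $\Lambda(s)=L(s,f\otimes g)$. Both functions have residue $r=\langle F,G\rangle/(\xi(1)V_M)$ at $s=1$. Define $r'$ by
\[
\Lambda(s)+\Lambda^*(s)=\frac{2r}{s-1}+2r'+O(s-1).
\]
The aim of this section is

\begin{prop}\label{Zprop}
The series $Z(s)$ continues holomorphically to $\Omega\setminus\{1\}$. For $|s-1|\ge1/4$ it satisfies
\begin{equation}\label{Zbound}
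Z(s)\ll\|F\|_\infty\|G\|_\infty\,d^{\sigma+\epsilon}|s|^{1/2},
\end{equation}
and as $s\to1$,
\begin{equation}\label{Zpolar}
Z(s)=\frac N{\pi V_N}\Big(\frac r{(s-1)^2}+\frac{2r'+2c_kr}{s-1}\Big)+\text{\rm holomorphic}.
\end{equation}
\end{prop}

\subsection{The relation to Eisenstein series}
For $0\le j\le\kappa$ put
\[
F^{[j]}(z)=\sum_{n\ge1}\frac{A(n)}{\sqrt n}\frac{(4\pi ny)^j}{j!}e(nz),
\]
so that $F^{[\kappa]}=F$. Hecke's bound $A(n)\ll_f\sqrt n$ gives $F^{[j]}\ll_f y^{-1}e^{-y}$. Moreover $|G|\,\cE_0(\sigma)$ is a bounded function for $\sigma>1$, by \eqref{decay} and \eqref{bounded}. The sums and integrals in the next two lemmas therefore converge absolutely for $\sigma>2$.

\begin{lem}\label{unfold}
For $\sigma>2$ we have $b(s)Z(s)=J_{f,g}(s)+\ol{J_{g,f}(\bar s)}$, where
\[
b(s)=\frac{4^\kappa\sqrt\pi\,\Gamma(s+\kappa-\frac12)}{\kappa\,\Gamma(s+\kappa)}
\]
and
\[
J_{f,g}(s)=\sum_{j=0}^{\kappa-1}\sum_{m=0}^{\kappa-j}(-1)^m\binom{\kappa-j}m\int_{\Gamma_\infty\bs\bH}y^sF^{[j]}\,\ol{G\,\cE_m(\bar s)}.
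\]
\end{lem}

\begin{proof}
Fix a finite cusp $\fa=a/c\in\cC$. Write $z=\fa+\rho e^{i\phi}$ with $0<\phi<\pi$, and put
\[
w=\frac{2iy}{z-\fa}=1-e^{-2i\phi},\qquad \Phi_f=\sum_{j<\kappa}w^{-j}F^{[j]}.
\]
With $v=-2\pi in(z-\fa)$, the $n$th term of $\Phi_f$ is $A(n)n^{-1/2}e(n\fa)\,e^{-v}\sum_{j<\kappa}v^j/j!$. Its derivative telescopes, and we find
\[
-\rho\,\partial_\rho\Phi_f=\kappa w^{-\kappa}F=\frac{(-2\pi i(z-\fa))^\kappa}{\Gamma(\kappa)}f(z).
\]
The right side is holomorphic in $z$, and it decays rapidly at both ends of the ray, locally uniformly in $\phi$. By Cauchy's theorem its integral against $d\rho/\rho$ does not depend on $\phi$. Taking $\phi=\pi/2$, we see from \eqref{period} that the integral is $L_f(\fa)$. Since $\Phi_f\to0$ as $\rho\to\infty$, it follows that $\Phi_f\to L_f(\fa)$ as $\rho\to0$. The product rule for $\Phi_f\ol{\Phi_g}$ now gives, for every $\phi$,
\[
L_f(\fa)\ol{L_g(\fa)}=\kappa\int_0^\infty\Big(\Phi_f\,\ol{w^{-\kappa}G}+w^{-\kappa}F\,\ol{\Phi_g}\Big)\frac{d\rho}\rho .
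\]
Multiply by $\kappa^{-1}|w|^{2\kappa}(\sin\phi)^{2s-2}$ and integrate over $\phi$. Since $|w|=2\sin\phi$ and the hyperbolic measure is $d\rho\,d\phi/(\rho\sin^2\phi)$, the result is
\[
b(s)L_f(\fa)\ol{L_g(\fa)}=\sum_{j<\kappa}\int_\bH\Big(w^{\kappa-j}F^{[j]}\ol G+\bar w^{\kappa-j}F\ol{G^{[j]}}\Big)\frac{y^{2s}}{|z-\fa|^{2s}}.
\]
Multiply by $c^{-2s}$, sum over $\fa$ modulo $1$, and fold $\bH$ onto $\Gamma_\infty\bs\bH$. The sum then runs over all finite $\fa\in\cC$. Expanding $w^{\kappa-j}$ by the binomial theorem and comparing with \eqref{calE} proves the lemma. The term $1/0$, which is present in \eqref{calE} when $N=1$, contributes nothing, because $\sum_m(-1)^m\binom{\kappa-j}m=0$.
\end{proof}

\subsection{The analytic continuation}
For $j,m$ as in Lemma \ref{unfold}, put $\ell=\kappa-m$ and
\[
K_{j,m}(s,\lambda)=\prod_{n=j}^{\kappa-1}\frac{(n+1)(s+n-\ell)}{(s+n)(s+n-1)-\lambda}.
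\]

\begin{lem}\label{resolvent}
For $\sigma>k$, with $\Delta$ acting in weight $2\ell$,
\begin{equation}\label{inner}
\int_{\Gamma_\infty\bs\bH}y^sF^{[j]}\,\ol{G\,\cE_m(\bar s)}=\big\langle K_{j,m}(s,\Delta)(FE_m(s)),\ G\,\cE_m(\bar s)\big\rangle.
\end{equation}
The function $FE_m(s)$ lies in the sum of the subspaces {\rm(b)} and {\rm(c)}. On that sum, $K_{j,m}(s,\Delta)$ is holomorphic for $s\in\Omega$, with operator norm $O(1)$.
\end{lem}

\begin{proof}
The Poincar\'e series
\[
P_j=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\ol{\psi(d_\gamma)}\,(y^sF^{[j]})|_{2\ell}\gamma\qquad(0\le j\le\kappa)
\]
are bounded, by \eqref{bounded}. The left side of \eqref{inner} is $\langle P_j,G\cE_m(\bar s)\rangle$. Since $F$ is automorphic, $P_\kappa=FE_m(s)$. From
\[
\Delta\big(y^ae(nz)\big)=\big(a(a-1)-(a-\ell)4\pi ny\big)y^ae(nz)
\]
we obtain
\[
\big((s+j)(s+j-1)-\Delta\big)P_j=(j+1)(s+j-\ell)P_{j+1}\qquad(j<\kappa).
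\]
So $P_j$ is in the domain of $\Delta$, and iteration gives \eqref{inner}.

The subspace (a) can occur only for $m=\kappa$. In that case $\langle FE_\kappa(s),1\rangle=\int_{\Gamma_\infty\bs\bH}y^sF=0$.

On (c), each factor of $K_{j,m}$ is holomorphic and bounded, by \eqref{gap}. On (b) we have $\lambda=\nu(\nu-1)$ with $1\le\nu\le\ell$, and the denominator of $K_{j,m}$ is $\prod_n(s+n-\nu)(s+n+\nu-1)$. Its zeros in $\sigma>0$ are simple and lie at integers in $[1,\nu-j]$. The numerator vanishes at every integer in $[1,\ell-j]$, so these zeros cancel. We are left with finitely many rational functions that have no pole in $\sigma>0$ and vanish at infinity. They are bounded in $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{Zprop}}
Lemmas \ref{eis} and \ref{resolvent} continue the right side of \eqref{inner} to $\Omega\setminus\{1\}$. For $|s-1|\ge1/4$, Lemma \ref{eis} and \eqref{calE} give
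\[
\|FE_m(s)\|_2\ll\|F\|_\infty,\qquad\|G\,\cE_m(\bar s)\|_2\ll d^{\sigma+\epsilon}\|G\|_\infty .
\]
Since $1/b(s)\ll|s|^{1/2}$, Lemma \ref{unfold} and Cauchy--Schwarz give \eqref{Zbound}.

Write $\equiv$ for equality up to a function holomorphic at $s=1$. Only the terms with $m=0$ have a pole there. The residues of $FE_0$ and $G\cE_0$ are multiples of $F$ and $G$, which have eigenvalue $\kappa(\kappa-1)$. Put
\[
a_j=K_{j,0}\big(s,\kappa(\kappa-1)\big)=\prod_{n=j}^{\kappa-1}\frac{n+1}{s+n+\kappa-1},\qquad a_\kappa=1.
\]
The operator $K_{j,0}(s,\Delta)-a_j$ and its adjoint annihilate $F$ and $G$. We may therefore replace $K_{j,0}(s,\Delta)$ by $a_j$ in \eqref{inner} without changing the polar part. As $(s+\kappa-1)a_j=(j+1)a_{j+1}-ja_j$, we have $\sum_{j<\kappa}a_j=\kappa/(s+\kappa-1)$. Both halves of Lemma \ref{unfold} contribute equally, so
\begin{equation}\label{four}
Z(s)\equiv\frac k{(s+\kappa-1)b(s)}\int_{\Gamma\bs\bH}F\ol GE_0(s)\cE_0(s).
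\end{equation}

Let $u=s-1$. The integral of $F\ol G\big(E_0-\frac1{V_Mu}\big)\big(\cE_0-\frac N{V_Nu}\big)$ is holomorphic at $u=0$. Expanding it and using \eqref{RS}, we get
\[
\int_{\Gamma\bs\bH}F\ol GE_0\cE_0\equiv\frac N{V_N}\Big(\frac{\xi(s)(\Lambda+\Lambda^*)(s)}u-\frac{\xi(1)r}{u^2}\Big)\equiv\frac N{V_N}\frac{\xi(s)^2}{\xi(1)}\Big(\frac r{u^2}+\frac{2r'}u\Big).
\]
Finally, the duplication formula for the gamma function gives
\[
\frac{k\,\xi(s)^2}{\xi(1)(s+\kappa-1)b(s)}=\frac1\pi\big(1+2c_ku+O(u^2)\big).
\]
Substituting in \eqref{four} proves \eqref{Zpolar}.\qed

\section{Computation of the main term}\label{local}

We return to the newforms $f,g$. Let $Z_d,\Lambda_d,\Lambda_d^*,r_d,r_d'$ be the quantities of Section \ref{core} for the pair $f_d,g_d$.

\begin{prop}\label{euler}
We have
\[
\Lambda_d(s)=L(s,f\otimes g)\prod_{p\mid d}\lambda_p(s),\qquad
\Lambda_d^*(s)=\eta_f\ol{\eta_g}\,N^{s-1}L(s,g\otimes f)\prod_{p\mid d}\lambda_p^*(s),
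\]
where
\begin{align*}
\lambda_p(s)&=\frac1{p^s}+\frac{p^s-1}{p^s+1}A(p)\ol{B(p)}-\frac{p^s|A(p)-B(p)|^2}{p^{2s}-1},\\
\lambda_p^*(s)&=\frac{p^{s-1}+p^{-s}+(p-1)A(p)\ol{B(p)}}{p+1}.
\end{align*}
In particular, $1-p^{-2}\lambda_p(1)=\alpha_p$ and $1-p^{-2}\lambda_p^*(1)=\beta_p$.
\end{prop}

\begin{proof}
Let $L_p(s)$ be the Euler factor of $L(s,f\otimes g)$ at $p\nmid N$. Since $\Lambda_d(s)=\sum A(dn)\ol{B(dn)}n^{-s}$, the first formula holds with $\lambda_p(s)=p^s(1-L_p(s)^{-1})$. Dividing $A(p)$ and $B(p)$ by a square root of $\psi(p)$ gives real numbers $a$ and $b$. With $X=p^{-s}$, Rankin's identity reads
\[
L_p(s)^{-1}=\frac{1-abX+(a^2+b^2-2)X^2-abX^3+X^4}{1-X^2}.
\]
This gives the stated $\lambda_p$.

For $d=1$, the formula for $\Lambda_d^*$ follows by substituting $z\mapsto-1/(Nz)$, which takes $\cE_0$ to $N^sE_0$. We now pass from $d$ to $dp$, where $p\nmid M$. Let $u$ be a function of level $M$ and character $\psi$. The trace of $u(pz)$ from $\Gamma_0(Mp)$ to $\Gamma_0(M)$ is $\ol{\psi(p)}\sqrt p\,T_pu$, where
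\[
T_pu(z)=p^{-1/2}\Big(\psi(p)u(pz)+\sum_{n\bmod p}u\Big(\frac{z+n}p\Big)\Big).
\]
The same holds with $\psi$ replaced by the trivial character, and then $T_p$ is self-adjoint. We have
\[
T_pF_d=A(p)F_d,\qquad T_pG_d=B(p)G_d,\qquad T_p\cE_0=(p^{s-1/2}+p^{1/2-s})\cE_0.
\]
Insert \eqref{hecke} in the integral of $F_{dp}\ol{G_{dp}}\cE_0$ over $\Gamma_0(Mp)\bs\bH$, and take traces. The four resulting terms are the integral of $F_d\ol{G_d}\cE_0$ over $\Gamma_0(M)\bs\bH$ multiplied by
\[
(p+1)A(p)\ol{B(p)},\qquad-A(p)\ol{B(p)},\qquad-A(p)\ol{B(p)},\qquad p^{s-1}+p^{-s}.
\]
These add up to $(p+1)\lambda_p^*(s)$. Since $V_{Mp}=(p+1)V_M$, the induction is complete.
\end{proof}

\section{Averaging over $q$}\label{final}

\subsection{Proof of Theorem \ref{main}}
If $h(q)\ll q^\epsilon$, then $\cA(h)\ll Q^\epsilon(1+T/Q)$. This applies to $S_{f,g}$ and to $H_f$, so the theorem is trivial for $T>Q^{2/3}$. Assume that $T\le Q^{2/3}$, and put
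\[
D=\min(Q^{6/11},Q^{2/3}/T)\ge1.
\]
By the Fourier transform of the Gaussian,
\begin{equation}\label{mellin}
\cA(h)=\frac{4\pi}{2\pi i}\int_{(2)}\sum_{(q,N)=1}\frac{h(q)}{q^{2s-1}}\;Q^{2s-2}e^{\pi(2s-1)^2/T^2}\,ds.
\end{equation}
Proposition \ref{reduce} therefore gives
\[
\cA(S_{f,g})=\frac{4\pi}{2\pi i}\int_{(2)}\zeta^{(N)}(2s)\sum_{\substack{d\le D\\(d,N)=1}}\frac{\mu(d)Z_d(s)}{d^{2s}}\;Q^{2s-2}e^{\pi(2s-1)^2/T^2}\,ds+O(Q^\epsilon/D).
\]
Move the contour to the left boundary of $\Omega$. By \eqref{Zbound}, the integrand there is
\[
\ll Q^\epsilon(D/Q^2)^{1-\sigma}|s|^{1/2}e^{-4\pi t^2/T^2}.
\]
After renaming $\epsilon$, the new integral and the term $Q^\epsilon/D$ are together
\begin{equation}\label{error}
\ll Q^\epsilon\Big((D/Q^2)^{3/8}+T^{3/2}(D/Q^2)^{1/2}+1/D\Big)\ll\cR .
\end{equation}
We have $N\zeta^{(N)}(2)/(\pi V_N)=\varphi(N)/(2N)$. So by \eqref{Zpolar}, the pole at $s=1$ contributes
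\begin{equation}\label{residue}
4\pi e^{\pi/T^2}\frac{\varphi(N)}N\sum_{\substack{d\le D\\(d,N)=1}}\frac{\mu(d)}{d^2}
\bigg(r_d'+r_d\Big(\log\frac Qd+\frac{2\pi}{T^2}+c_k-\sum_{p\nmid N}\frac{\log p}{p^2-1}\Big)\bigg).
\end{equation}
Proposition \ref{euler} shows that $r_d,r_d'\ll d^\epsilon$. We may thus drop the condition $d\le D$, at a cost of $O(Q^\epsilon/D)$.

\subsubsection*{The case $f\ne g$}
Distinct newforms are orthogonal, so $L(s,f\otimes g)$ is regular at $s=1$. Then $r_d=0$ and $2r_d'=\Lambda_d(1)+\Lambda_d^*(1)$. By Proposition \ref{euler}, the completed sum \eqref{residue} is the main term of \eqref{unequal}.

\subsubsection*{The case $f=g$}
Extend $\lambda_p$ and $\lambda_p^*$ multiplicatively. Now $\lambda_d(1)=\lambda_d^*(1)$, and
\[
r_d=r_f\lambda_d(1),\qquad r_d'=(r_f'+r_f\log\sqrt N)\lambda_d(1)+\tfrac12r_f(\lambda_d+\lambda_d^*)'(1).
\]
Summing over $d$ gives \eqref{equal} with $\delta_p$ replaced by
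\[
\frac{\lambda_p(1)\log p-\frac12(\lambda_p+\lambda_p^*)'(1)}{p^2\beta_p}-\frac{\log p}{p^2-1}.
\]
This is equal to $\delta_p$, because
\[
\tfrac12(\lambda_p+\lambda_p^*)'(1)=\Big(\frac{p|A(p)|^2}{(p+1)^2}-\frac1{p(p+1)}\Big)\log p.
\]

It remains to show that $\cA(H_f)$ is also given by \eqref{equal}. The bracket in \eqref{Hdef} is $W(u)q^u\prod_{p\mid q}\omega_p(u)$, where $W(u)$ is its value for $q=1$ and $\omega_p(u)=p^{-u/(p-1)}(1-p^{-1-u}\lambda_p(1+u))$. Hence
\[
\sum_{(q,N)=1}\frac{H_f(q)}{q^v}=2\frac d{du}\bigg[W(u)\zeta^{(N)}(v-u)\prod_{p\nmid N}\Big(1+\frac{\omega_p(u)-1}{p^{v-u}}\Big)\bigg]_{u=0}.
\]
Take $v=2s-1$. Since $\omega_p(u)-1\ll p^{|u|-1}$ for small $u$, this function is holomorphic in $\Omega\setminus\{1\}$. It is $O(|s|^{1/2})$ away from $s=1$, by the convexity bound for $\zeta$. We move the contour in \eqref{mellin} as before, with error $O(\cR)$. The pole contributes
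\[
4\pi\frac{\varphi(N)}N\frac d{du}\bigg[W(u)Q^ue^{\pi(1+u)^2/T^2}\prod_{p\nmid N}\Big(1+\frac{\omega_p(u)-1}p\Big)\bigg]_{u=0}.
\]
This is the main term of \eqref{equal}, since $1+(\omega_p(0)-1)/p=\beta_p$ and $\omega_p'(0)=p\beta_p\delta_p$.\qed

\subsection{Proof of Corollary \ref{cor}}
The number $A(p)\ol{B(p)}$ is real and at most $4$, so $\alpha_p\ge\beta_p>1-4/p^2\ge0$. If $f=g$, the main term of \eqref{equal} is therefore $\gg\log Q$ for large $Q$.

If $f\ne g$, then $A(p)\ne B(p)$ for some $p\nmid N$, by multiplicity one. Hence $\prod\alpha_p>\prod\beta_p>0$. Also $L(1,f\otimes g)\ne0$, because Rankin--Selberg $L$-functions do not vanish on the line $\sigma=1$ \cite{Sh}. The two terms in \eqref{unequal} thus have different absolute values, and the main term is bounded away from zero.

We may assume that $\epsilon$ is small. Take $Q=X$ and $T=X^{2/3-\epsilon/2}$, and apply Theorem \ref{main} with $\epsilon/4$ in place of $\epsilon$. The error is $o(1)$. The moduli with $|q-X|>X^{1/3+\epsilon}$ also contribute $o(1)$, since $S_{f,g}(q)\ll q^\epsilon$. So $S_{f,g}(q)\ne0$ for some $q$ with $|q-X|\le X^{1/3+\epsilon}$.\qed

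\subsection{Comparison with the constants of Hoffstein and Lee}\label{printed}
One source of the discrepancy is the Gaussian integral in the last section of \cite{HL}, which differs from \eqref{mellin} by a factor $2\pi$. The Euler products differ as well.

To see that the two constants really are unequal, take the two newforms of level $1$ and weight $24$. Their second and third Fourier coefficients are $540\pm12\sqrt{144169}$ and $169740\mp576\sqrt{144169}$. Divide both main terms by the non-zero number $e^{\pi/T^2}L(1,f\otimes g)$, and note that $\sum_{p\ge5}p^{-2}<0.092$.

We find $\alpha_2\alpha_3+\beta_2\beta_3>3.93$. The constant in \eqref{unequal} therefore exceeds $2\pi\cdot3.93\,(1-4\cdot0.092)>15$. The constant printed in \cite[Theorem 1.1]{HL} is a positive combination of three Euler products. Truncated at $p\le3$ it is less than $3$, and each remaining factor lies between $0$ and $1+11/p^2$. That constant is therefore less than $3e^{11\cdot0.092}<9$.

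\end{document}
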